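\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\sVect}{\mathtt{sVect}}
\newcommand{\triv}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathfrak P}
\newcommand{\gl}{\mathfrak{gl}}
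\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\hyp}{\mathsf H}
\newcommand{\E}{\mathsf E}

\begin{document}

\title{Periplectic Deligne categories in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study objects with a non-degenerate odd symmetric form in arbitrary pre-Tannakian categories of characteristic $p>2$, and the universal tensor categories which they generate. No growth condition and no Frobenius exactness is assumed.

First, the universal category does not depend on the form. Tensor functors out of it classify the pairs $(Y,\omega)$ in which $Y$ is annihilated by a prescribed set of mixed Schur functors. This extends the universal property proved by Entova-Aizenbud and Serganova over $\mathbb C$.

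Secondly, one such pair is locally an orthogonal summand of another exactly when the corresponding annihilators among polynomial functors are nested. In finite rank this annihilator determines the universal category. In infinite rank it does not, and the periplectic Deligne category has uncountably many local abelian envelopes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
A \emph{periplectic object} in a tensor category over $\sVect$ is an object $X$ with a non-degenerate symmetric form $\omega:X\otimes X\to\Pi\triv$. Every object $W$ gives an example, the hyperbolic object $\hyp(W)=W\oplus\Pi W^*$.

Over $\mathbb C$, periplectic objects were classified by Entova-Aizenbud and Serganova \cite{ES}. Each of them is the image, under a tensor functor, of the generator of either $\Rep(\mathfrak p(n))$ or a limit category $\Rep(\underline P)$. The category is determined by the Schur functors annihilating $X$, so it does not depend on $\omega$. In this paper we extend that universal property to every odd characteristic.

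\subsection{Deligne categories}
The model for \cite{ES} is the abelian envelope of Deligne's category for the general linear group, constructed in \cite{EHS}. General existence criteria for abelian envelopes were later given in \cite{Co2,FG}. A rigid category need not have a single envelope, but it always determines a family of local ones \cite{Co3,BVK}. The problem is then to decide which member of the family a given object belongs to.

In characteristic $p$ there are many more tensor categories to account for. Deligne's limits $\Rep(\underline{GL}_t)$, with generators $V_t$, depend on a $p$-adic integer $t$ (see \cite{H,EHO}). The fibre functor theorem of \cite{CEO} requires moderate growth and Frobenius exactness. The first condition fails for $\Rep(\underline{GL}_t)$, and the second fails for the higher Verlinde categories of \cite{BEO}. For the symmetric groups, a universal property in characteristic $p$ was recently proved in \cite{GHS}. We know of no published periplectic counterpart.

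\subsection{Construction of the categories $\Rep(P(X))$}
For an additive category $\cD$, let $\Ab(\cD)$ be the free abelian category on $\cD$. Its objects are the formal expressions built from $\cD$ by taking kernels and cokernels. Every additive functor from $\cD$ to an abelian category extends uniquely to an exact functor on $\Ab(\cD)$. We use three instances.
\begin{itemize}
\item A \emph{polynomial functor} of degree $n$ is an object $F$ of $\Ab(kS_n)$. Its value $F(X)$ is computed from the action of $S_n$ on $X^{\otimes n}$. We write $\Ann(X)$ for the class of all $F$ with $F(X)=0$.
\item A \emph{mixed Schur functor} is an object of $\Ab(\mathcal{OB})$, where $\mathcal{OB}$ is the oriented Brauer category with parameter $0$. It can be evaluated on any object of dimension $0$, in particular on the underlying object of a periplectic one.
\item Let $\PP$ be the periplectic Deligne category \cite{KT,ES}, freely generated by a periplectic object. A pair $(X,\omega)$ defines a functor $F_X$ on $\PP$, and hence a value $\Theta(X)$ for each $\Theta\in\Ab(\PP)$.
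\end{itemize}
We put
$$\Rep(P(X)):=\Ab(\PP)\big/\{\Theta:\Theta(X)=0\}.$$
This is the universal tensor category through which $F_X$ factors. By Tannakian reconstruction \cite[\S8]{D}, it is the category of representations of the isometry group scheme $P(X)$ generated by $X$ and $\Pi\triv$, so the notation agrees with \cite{ES}.

\subsection{Universal property}
Let $k$ be algebraically closed of characteristic $p>2$. A \emph{tensor category} will mean a pre-Tannakian $\sVect$-category over $k$. A statement holds \emph{locally} if it holds after extension of scalars to some non-zero commutative algebra (see Section \ref{ssec:general}).

\begin{introtheorem}\label{thm:1}
Let $(X,\omega)$ be a periplectic object in a tensor category, and let $\T$ be any tensor category. Evaluation at the generator is an equivalence between
\begin{itemize}
\item the groupoid of tensor functors $\Rep(P(X))\to\T$, and
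\item the groupoid of periplectic objects $(Y,\omega')$ in $\T$ such that $Y$ and $X$ are annihilated by the same mixed Schur functors.
\end{itemize}
Equivalently, periplectic objects which are locally isomorphic are locally isometric.
\end{introtheorem}

The usual proof that two forms on one space are isometric takes a square root of the operator comparing them. Here that operator is defined over an algebra and need not satisfy any polynomial equation. We take a square root only on the finite rank part of $X$, lift it to an isometric embedding, and then cancel the orthogonal complement.

The second theorem describes what ordinary polynomial functors detect. Call $X$ \emph{small} if $kS_n\to\End(X^{\otimes n})$ has a non-zero kernel for some $n$, and \emph{large} otherwise. Call $X$ \emph{stable} if $\Ann(X)=\Ann(X\oplus X)$.

\begin{introtheorem}\label{thm:2}
Let $X$ and $Y$ be periplectic objects in tensor categories.
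\begin{enumerate}
\item $Y$ is locally an orthogonal summand of $X$ if and only if $\Ann(X)\subset\Ann(Y)$.
\item If $X$ is small, then tensor functors $\Rep(P(X))\to\T$ classify the periplectic objects in $\T$ with annihilator $\Ann(X)$.
\item If $X$ is stable, then $X$ is locally isometric to $\hyp(X\otimes V_{1/2})$. Moreover, the local isometry classes of periplectic objects with annihilator $\Ann(X)$ form a $\Z_p$-module under orthogonal sum.
\end{enumerate}
\end{introtheorem}

Over $\mathbb C$ every object is small or stable, and these are the two cases in \cite{ES}. Part (3) generalizes their second construction of $\Rep(\underline P)$, which uses a hyperbolic object in a Deligne category. In characteristic $p$ an object can be of finite rank in some directions and of infinite rank in others. Theorem \ref{thm:1} and part (1) cover such objects too.

\begin{introcorollary}\label{cor:3}
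The objects $\hyp(V_t)$, $t\in\Z_p$, all have the same annihilator and define faithful functors on $\PP$, but no two are locally isomorphic. Hence $\PP$ has uncountably many local abelian envelopes, and no abelian envelope.
\end{introcorollary}

\begin{remark}
Thus the word ``mixed'' cannot be removed from Theorem \ref{thm:1}. Unlike \cite{ES}, we do not obtain a list of the universal categories. In particular, we do not know whether $\Ann(X)$ and the numbers $\dim F(X)$, for all polynomial functors $F$, form a complete set of invariants.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the background. In Section \ref{sec:large} we prove that the contractions on tensor powers of a large object satisfy only the obvious relations. Section \ref{sec:pol} introduces the generalized Frobenius twists of an object. In Section \ref{sec:lift} we combine the two to prove a lifting theorem for form-preserving maps, which is our main tool. Sections \ref{sec:uni1} and \ref{sec:uni2} contain the proofs of Theorems \ref{thm:1} and \ref{thm:2}.

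\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General}\label{ssec:general}
SM stands for symmetric monoidal. Our tensor categories are rigid abelian $k$-linear SM categories with $\End(\triv)=k$ and objects of finite length, equipped with an SM functor from $\sVect$. Tensor functors are exact SM functors over $\sVect$. They are automatically faithful.

Two tensor categories $\cC,\cC'$ both map to the tensor category $\cC\boxtimes_{\sVect}\cC'$ of modules over $\triv\oplus(\Pi\triv\boxtimes\Pi\triv)$ in $\cC\boxtimes\cC'$. Objects of different categories are compared there. We may therefore assume that the objects under discussion lie in one tensor category $\cC$.

An \emph{algebra} is a commutative algebra $A$ in $\operatorname{Ind}\cC$. We put $X_A=A\otimes X$ and $A^{\rm inv}=\Hom(\triv,A)$. If $A\neq0$, then $X\mapsto X_A$ is exact and faithful. To \emph{extend} $A$ is to replace it by a non-zero $A$-algebra. Since $\triv$ is compact, a filtered colimit of non-zero algebras is non-zero. In particular, we may invert any non-nilpotent element of $A^{\rm inv}$.

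We use $\perp$ for the orthogonal sum of dualizable periplectic $A$-modules, and $g^\dagger$ for the adjoint of a map between them. Non-degenerate quadratic spaces over $k$ of equal dimension are isometric. So for such a module $W$, and for $\gl_N$ with the trace form,
\begin{equation}\label{eq:hyp}
W^{\perp 2N}\cong\hyp(W\otimes k^N),\qquad W^{\perp N^2}\cong W\otimes\gl_N .
\end{equation}

\subsection{Universal tensor categories}
Let $F:\cD\to\cC$ be a $k$-linear SM functor, with $\cD$ additive and rigid. Let $\mathcal K_F\subset\Ab(\cD)$ be the kernel of its exact extension. The following is a consequence of \cite[Theorem 5.1]{BVK}; see also \cite{Co3}.

\begin{theorem}[\cite{BVK}]\label{thm:BVK}
The category $\Ab(\cD)/\mathcal K_F$ is pre-Tannakian, and $F$ induces an exact SM functor from it to $\cC$. An SM functor $F':\cD\to\T$ extends to an exact SM functor on this category if and only if $\mathcal K_{F'}=\mathcal K_F$. The extension is unique up to unique isomorphism.
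\end{theorem}

\begin{corollary}\label{cor:local}
Two objects of dimension $0$ are locally isomorphic if and only if they are annihilated by the same mixed Schur functors. Two periplectic objects are locally isometric if and only if they are annihilated by the same objects of $\Ab(\PP)$.
\end{corollary}
\begin{proof}
One direction follows from $\Theta(X_A)=\Theta(X)_A$. For the other, use Theorem \ref{thm:BVK} and the fact that two exact SM functors between the same pre-Tannakian categories are locally isomorphic \cite[\S8]{D}. (If the isomorphism acts on $\Pi\triv$ by a sign, rescale it on $X$.)
\end{proof}

\subsection{Small objects}\label{ssec:small}
By \cite[Proposition 4.7, Lemma 4.8]{CEO}, the following are equivalent: $U$ is small; the antisymmetrizer vanishes on some $U^{\otimes n}$; the lengths of $(U\otimes U^*)^{\otimes n}$ grow at most exponentially. Also, small objects are closed under sums, duals and tensor products. The third condition then shows that they are closed under subquotients and extensions. It also shows that $U$ is small whenever $U\otimes U'$ is small and $U'\ne0$.

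\begin{lemma}\label{lem:det}
Let $U$ be small. There is a multiplicative map $\det:\End(U_A)\to A^{\rm inv}$, natural in $A$, such that $\det(t-u)$ is a monic polynomial annihilating $u$. In particular, $u$ is invertible if and only if $\det u$ is.
\end{lemma}
\begin{proof}
We may assume $U\neq 0$. The images of the symmetrizers on the powers $U^{\otimes i}$ form a graded Hopf algebra $D$ with $D_1=U$. It has finite length because $\Pi U$ is small. Such a Hopf algebra has an invertible object of integrals and a perfect Frobenius pairing \cite{T}. So its top component $D_n$ is invertible, and the product $D_1\otimes D_{n-1}\to D_n$ is a perfect pairing.

An endomorphism $u$ acts on the algebra $D_A$. Let $\det u$ be its action on $(D_n)_A$. The transpose $u'$ of its action on $(D_{n-1})_A$ satisfies $u'u=\det u$. The usual proof of the Cayley--Hamilton theorem now applies to $t-u$.
\end{proof}

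\subsection{Graded modules}
Let $B=\bigoplus_{i\ge0}B_i$ be a graded algebra with $B_i\in\cC$ and $B_0=\triv$. For a non-negatively graded module $M$ put $\overline M=M/B_+M$. We call $M$ \emph{free} if the submodules $B\cdot M_{\le i}$ have successive quotients $B\otimes\overline M_i$. This filtration is not required to split. Free modules are flat.

\begin{lemma}\label{lem:graded}
\begin{enumerate}
\item If $\Tor_1^B(M,\triv)=0$, then $M$ is free.
\item Let $B$ be a bicommutative graded Hopf algebra, $B'$ a graded Hopf subalgebra, and $\overline B=B/B'_+B$. Then $B$ is free over $B'$, and the cobar differentials give an exact sequence
$$0\to B/B'\to B\otimes\overline B_+\to B\otimes\overline B_+\otimes\overline B_+ .$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on $i$ we have $\Tor_1^B(M,B/B_{\ge i})=0$. Hence the filtration $B_{\ge i}M$ has associated graded module $B\otimes\overline M$. If $M_j$ is the lowest component of $M$, it follows that $B\otimes M_j\to M$ is injective. Its cokernel again has vanishing $\Tor_1$, and we repeat.

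(2) This is the argument of Milnor and Moore \cite{MM}. The module $B'B_{\le i}/B'B_{<i}$ is a quotient of $B'\otimes\overline B_i$. The coaction $B\to B\otimes\overline B$ maps it to $B\otimes\overline B_i$, and the composite is the inclusion. So $B$ is free over $B'$.

Apply this to the graded duals $\overline B^*\subset B^*$. It shows that the cobar complex $B\otimes\overline B_+^{\otimes\bullet}$ is exact in positive degrees, and that its $H^0$ satisfies $[H^0][\overline B]=[B]$ in power series over the Grothendieck ring. Since $B'\subset H^0$ and $[B'][\overline B]=[B]$, we get $H^0=B'$.
\end{proof}

\subsection{The Deligne category $\Rep(\underline{GL}_t)$}
Let $V=k^N$. Let $\cR_d(N)$ be the category of finite-dimensional rational $GL(V)$-modules all of whose weights $\nu$ satisfy $\sum|\nu_i|\le d$. The next lemma is proved by Harman's method for symmetric groups \cite{H}.

\begin{lemma}\label{lem:period}
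For each $d$ there is a power $q$ of $p$ with the following property. If $N,N'\ge2d$ and $N\equiv N'\bmod q$, then there is an equivalence $\cR_d(N)\cong\cR_d(N')$ which matches the mixed tensor powers of $V$ and the oriented Brauer diagrams between them.
\end{lemma}
\begin{proof}
The category $\cR_d(N)$ is a highest weight category whose poset does not depend on $N\geq 2d$. Its tilting modules are the summands of sums of modules $F(V)\otimes G(V)^*$, where $F,G$ are tensor products of exterior powers with $\deg F+\deg G\le d$ (see \cite{Do}). By Ringel duality \cite{R}, it suffices to match the full subcategories on these modules.

The space
$$\Hom(F(V)\otimes G(V)^*,F'(V)\otimes G'(V)^*)=\Hom(F(V)\otimes G'(V),F'(V)\otimes G(V))$$
is obtained by base change from the lattice of natural transformations $F\otimes G'\to F'\otimes G$ over $\Z$, which does not depend on $N$. Over $\mathbb Q$, composition is computed in the oriented Brauer category with parameter $N$. So the structure constants are integer-valued polynomials in $N$. Modulo $p$, such polynomials are periodic with period a power of $p$.
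\end{proof}

For $t\in\Z_p$, Deligne's category $\Rep(\underline{GL}_t)$ is the union of subcategories equivalent to $\cR_d(N)$, for $N$ large and $p$-adically close to $t$. Its generator $V_t$ corresponds to $V$.

\begin{corollary}\label{cor:period}
Let $\Theta\in\Ab(\PP)$. There are $N_0$ and a power $q$ of $p$ with the following property. For dualizable periplectic $A$-modules $Y,W$ and $N\ge N_0$, each of the conditions
$$\Theta(Y\perp W\otimes\gl_N)=0,\qquad \Theta(Y\perp\hyp(W\otimes k^N))=0$$
depends only on $N\bmod q$. If $N\equiv t\bmod q$, the second is equivalent to $\Theta(Y\perp\hyp(W\otimes V_t))=0$. For the second condition no form on $W$ is needed.
\end{corollary}
\begin{proof}
The object $\Theta$ is computed from a finite diagram in $\PP$. After evaluation we get a diagram of $A$-modules with $GL_N$-action, lying in $(A\text{-Mod})\boxtimes\cR_d(N)$ for some $d$ depending only on $\Theta$. Its maps are sums of products of $A$-module maps with oriented Brauer diagrams, given by formulas independent of $N$. Forgetting the $GL_N$-action is exact and faithful, so Lemma \ref{lem:period} applies.
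\end{proof}

\section{Tensor powers of large objects}\label{sec:large}

In this section we are given one of the following:
\begin{enumerate}
\item[(i)] a large object $U$ with a non-degenerate symmetric or antisymmetric form $U\otimes U\to\Pi\triv$;
\item[(ii)] large objects $U_+,U_-$ with a perfect pairing $U_+\otimes U_-\to\Pi\triv$.
\end{enumerate}
Let $J$ be a finite set of \emph{slots}, each slot $i$ carrying one of the given objects, denoted $U_i$. In case (i) every pair of slots is \emph{allowed}; in case (ii) the allowed pairs are those of opposite signs. A \emph{matching} is a set of disjoint allowed pairs.

\subsection{Perfect matchings}

\begin{lemma}\label{lem:match}
The functionals on $\bigotimes_{i\in J}U_i$ given by the perfect matchings are linearly independent.
\end{lemma}
\begin{proof}
In case (ii) the perfect matchings correspond to permutations, and this is the definition of a large object.

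In case (i), suppose that there is a non-trivial relation on $2n$ slots. After permuting the slots, it involves the matching which consists of $n$ nested arcs. For any $2n$ points on a line, this matching is the unique one maximizing the sum of the squared lengths of the arcs. Hence, on $2m$ slots, the functional of any perfect matching is a combination of those of matchings without $n$ mutually nested arcs.

Such a matching is a union of fewer than $n$ non-nesting matchings, and a non-nesting matching is determined by its sets of left and right endpoints. So there are at most $(2n)^{2m}$ of them. But the $m!$ functionals corresponding to permutations of $U^{\otimes m}$ are independent. This is impossible for large $m$.
\end{proof}

Put $R=\Pi U\otimes U$ in case (i) and $R=\Pi U_+\otimes U_-$ in case (ii). Let $\tau:R\to\triv$ be the pairing. The object $R^{\otimes r}$ has $2r$ tensor factors, which we call \emph{legs}. Let $K_r\subset R^{\otimes r}$ be the common kernel of all contractions of two legs belonging to different copies of $R$.

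\begin{lemma}\label{lem:frame}
The map $\tau^{\otimes r}:K_r\to\triv$ is surjective.
\end{lemma}
\begin{proof}
Consider the graph whose vertices are the $2r$ legs and whose edges are the allowed pairs. Call an edge \emph{special} if it joins the two legs of one copy of $R$. At a vertex $v$ of degree $e$ place the symmetric tensors $\Gamma^eU_v\subset U_v^{\otimes e}$, with one tensor factor for each edge at $v$. Contract along all non-special edges. Up to a parity shift, this gives a map
$$\theta:\bigotimes_v\Gamma^{\deg v}U_v\longrightarrow R^{\otimes r}.$$

Compose $\theta$ with the contraction of legs $v,w$ from different copies of $R$. Then the symmetric tensors at $v$ and $w$ are joined by two parallel contractions. Interchanging these changes nothing, by symmetry. It also gives the sign $-1$, because the pairing is odd. So the composite vanishes, and $\theta$ lands in $K_r$.

Now precompose $\tau^{\otimes r}\theta$ with the symmetrizers at all vertices. The graph has no multiple edges, so the result is a signed sum of distinct perfect matchings. It is non-zero by Lemma \ref{lem:match}.
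\end{proof}

\subsection{The complex of contractions}
Let
$$C^s=\bigoplus_{|\mu|=s}\Pi^s\bigotimes_{i\text{ unmatched in }\mu}U_i,$$
where $\mu$ runs over the matchings in $J$. The differential is $\partial=\sum\partial_{ab}$, where $\partial_{ab}$ contracts the unmatched slots $a,b$ and adds the pair $ab$ to $\mu$. The signs are such that the $\partial_{ab}$ anticommute.

\begin{proposition}\label{prop:contr}
We have $H^s(C)=0$ for $s>0$.
\end{proposition}
\begin{proof}
Fix an allowed pair $ab$. Define $h_{ab}:C^s\otimes R\to C^{s-1}$ as follows. It is zero on the summands with $ab\notin\mu$. On the others, it deletes $ab$ from $\mu$ and inserts the legs of $R$ into the slots $a,b$, with the sign for which $\partial_{ab}h_{ab}=1\otimes\tau$. Then $h_{ab}$ anticommutes with $\partial_{cd}$ whenever $cd$ is disjoint from $ab$.

Consider the chain map
$$f_{ab}=1\otimes\tau-(\partial h_{ab}+h_{ab}\partial):C\otimes R\to C.$$
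On a summand with $ab\notin\mu$ it equals $1\otimes\tau-h_{ab}\partial_{ab}$, and it preserves $\mu$. On a summand with $ab\in\mu$ it equals $-\sum\partial_{cd}h_{ab}$, the sum over the pairs $cd$ which meet $ab$ in exactly one slot. We call these last terms \emph{moves}. A move contracts a leg of the new copy of $R$ with the occupant of an unmatched slot.

Let $l=|J|$. Compose the maps $f_{ab}$ in $l$ rounds, each round running through all allowed pairs, and use a new copy of $R$ for each map. We obtain $f:C\otimes R^{\otimes r}\to C$, homotopic to $1\otimes\tau^{\otimes r}$.

Expand $f$ on $C^s$, with $s>0$. Each term contains a move in every round. Indeed, the non-empty matching stays fixed until a move occurs, and one of its pairs is processed during the round. At most $l-2$ moves can consume the tensor factors present at the start. Hence some move contracts legs from different copies of $R$, and $f$ vanishes on $C^s\otimes K_r$.

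Thus $1\otimes\tau^{\otimes r}:H^s(C)\otimes K_r\to H^s(C)$ is zero. It is also surjective, by Lemma \ref{lem:frame}.
\end{proof}

\section{Polynomial functors}\label{sec:pol}

From now on we fix a periplectic object $(X,\omega)$ in $\cC$. Polynomial functors on tensor categories are studied systematically in \cite{Co4}. We set up the part of that formalism which we need.

\subsection{Definition}\label{ssec:pol}
Let $\cP_n$ be the quotient of $\Ab(kS_n)$ by the functors vanishing on $X^{\oplus m}$ for all $m$; it is enough to take $m=n$. Let $\cP=\bigoplus_n\cP_n$, and let $I\in\cP_1$ be the identity functor.

Choose a faithful exact $k$-linear functor from $\cC$ to vector spaces (it need not be monoidal). Let $M_n$ be the image of the $S_n$-object $(X^{\oplus n})^{\otimes n}$. Recall that $\Ab(kS_n)$ is the category of finitely presented functors on finite-dimensional $kS_n$-modules. Evaluation at $M_n$ therefore identifies $\cP_n$ with the category of finite-dimensional modules over $\Lambda_n=\End_{S_n}(M_n)$.

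The same argument applies to $S_a\times S_b$, because $\otimes:\cC\boxtimes\cC\to\cC$ is exact and faithful. It identifies the corresponding category of functors in two variables with $\cP\boxtimes\cP$. Induction and restriction between $S_a\times S_b$ and $S_{a+b}$ give exact biadjoint functors
$$\Delta:\cP\to\cP\boxtimes\cP,\quad(\Delta F)(Y,Y')=F(Y\oplus Y'),\qquad\text{and}\qquad\otimes:\cP\boxtimes\cP\to\cP.$$
Since $X\cong\Pi X^*$, the formula $F^\dagger(Y)=\Pi^nF(\Pi Y^*)^*$ defines a duality on $\cP_n$.

Call $Y\in\cC$ \emph{admissible} if $\Ann(Y)\supset\Ann(X^{\oplus m})$ for some $m$. Evaluation at such a $Y$ is an exact SM functor $\cP\to\cC$. Looking at the composition factors of $\Delta F$, we see that
\begin{equation}\label{eq:sums}
\Ann(Y_i)\supset\Ann(X^{\oplus m_i})\ \ (i=1,2)\quad\Longrightarrow\quad\Ann(Y_1\oplus Y_2)\supset\Ann(X^{\oplus(m_1+m_2)}).
\end{equation}
So admissible objects are closed under sums, as well as under $Y\mapsto\Pi Y^*$.

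We also use functors with coefficients. These are the objects of $\cC\boxtimes\cP_n$, that is, $\Lambda_n$-modules in $\cC$. For such a $B$ and for $F\in\cP_n$, a projective resolution of $F$ defines objects $\Ext^i(F,B)\in\cC$.

For admissible $Y$ put $O_Y=\Sym(I\otimes Y^*)$. The dual of its component of degree $n$ is $\Hom_{S_n}(M_n,Y^{\otimes n})$, which is the value at $Y$ of the free module $\Lambda_n$. Hence
\begin{equation}\label{eq:yoneda}
\Hom(F,O_Y)=F(Y)^*.
\end{equation}
A homomorphism $O_Y(Y')\to A$ is the same as a map $g:Y'_A\to Y_A$. The map $F(Y')\otimes F(Y)^*\to O_Y(Y')$ coming from \eqref{eq:yoneda} gives the matrix coefficients of $F(g)$.

\subsection{Twists}

\begin{definition}
A \emph{twist} is a simple $\Phi\in\cP$ of positive degree with $\Delta\Phi=\Phi\boxtimes\triv\oplus\triv\boxtimes\Phi$.
\end{definition}

Examples are $I$ and the non-zero components of the Frobenius functor. A twist satisfies $\Phi(g+g')=\Phi(g)+\Phi(g')$. Its degree $n$ is a power of $p$, and in particular odd. Indeed, otherwise some $S_a\times S_{n-a}$ with $0<a<n$ has index prime to $p$, and $\Phi$ is a summand of the image under $\otimes$ of the corresponding component of $\Delta\Phi$, which is zero.

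\begin{lemma}\label{lem:test}
Every simple $F\in\cP$ is a quotient of a product of twists $\Phi_1\otimes\dots\otimes\Phi_s$, such that $\Phi_1\boxtimes\dots\boxtimes\Phi_s$ is a subobject of $F(I_1\oplus\dots\oplus I_s)$.
\end{lemma}
\begin{proof}
Let $s$ be maximal such that $F(I_1\oplus\dots\oplus I_s)$ has a non-zero component of positive degree in each variable. This component is additive in each variable, so its simple subobjects are external products of twists. Now use adjunction.
\end{proof}

Let $(\Phi_i)_{i\in J}$ be a finite family of twists. For $J'\subset J$ put
$$\E(B)_{J'}=\Ext^*\Big(\bigotimes_{i\in J'}\Phi_i,\,B\Big).$$
Adjunction and the K\"unneth formula give
\begin{equation}\label{eq:kunneth}
\E(B\otimes B')_J=\bigoplus_{J=J'\sqcup J''}\E(B)_{J'}\otimes\E(B')_{J''}.
\end{equation}
The same holds for functors of several variables. For $|J|=1$ it says that $\Ext^*(\Phi,-)$ kills the product of two functors of positive degree. This is Pirashvili's vanishing lemma (compare \cite{FS}).

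\subsection{Small functors}\label{ssec:S}
Let $\cS\subset\cP$ consist of the $F$ such that $F(X^{\oplus m})$ is small for all $m$. By Section \ref{ssec:small}, this is a Serre subcategory, stable under $\otimes$ and $\dagger$, and $\Delta\cS\subset\cS\boxtimes\cS$. A twist $\Phi$ lies outside $\cS$ exactly when $\Phi(X)$ is large. If $F\in\cS$ and $Y$ is admissible, then $F(Y)$ is small, because the image of an antisymmetrizer on $F^{\otimes n}$ is again a polynomial functor.

For a functor $B$ with coefficients, let $B^\cS$ be its largest subobject lying in $\cC\boxtimes\cS$. In two variables we use $\cC\boxtimes\cS\boxtimes\cS$. This operation commutes with external products. It also commutes with $\Delta$ and $\otimes$, since these functors are exact, biadjoint and preserve $\cS$. In particular, if $B$ is a Hopf algebra then $B^\cS$ is a Hopf subalgebra.

\begin{definition}
Let $Y,Y'$ be admissible and $g,g':Y'_A\to Y_A$. We write $g\equiv_d g'$ if $F(g)=F(g')$ for all $F\in\cS$ of degree at most $d$. We write $g\equiv g'$ if this holds for all $d$.
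\end{definition}

By \eqref{eq:yoneda}, $g\equiv_dg'$ means that the two homomorphisms $O_Y(Y')\to A$ agree on the Hopf subalgebra $O_Y^\cS(Y')$ in degrees at most $d$. So these congruences are compatible with sums. They are clearly compatible with composition and with adjoints. We apply them to a form on $Y_A$ by viewing it as a map $Y_A\to\Pi Y_A^*$.

Each condition $\equiv_d$ is defined by an ideal. Hence we have the following principle, which we call \emph{compactness}. Consider a system of congruences and equalities between polynomial expressions in unknown maps. If for each $d$ it has a solution modulo $\equiv_d$ over some extension of $A$, then it has a solution modulo $\equiv$ over some extension of $A$.

\subsection{Square roots}
For admissible $Y$ and $h\in\End(Y_A)$ put
$$\delta_d(h)=\prod_\Phi\det\Phi(h)\in A^{\rm inv},$$
the product over the finitely many twists $\Phi\in\cS$ of degree at most $d$.

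\begin{lemma}\label{lem:root}
Suppose that $\delta_d(h)$ is invertible. After extending $A$, there are $f,f'\in A^{\rm inv}[t]$ with $f(h)^2\equiv_dh$ and $f(h)f'(h)\equiv_d1$.
\end{lemma}
\begin{proof}
Let $\Phi\in\cS$ be a twist of degree $q\le d$, and put $\chi_\Phi(t)=\det(t-\Phi(h))=\sum c_it^i$. Since $q$ is a power of $p$,
$$\Phi\big(\chi_\Phi(h^q)\big)=\sum c_i^q\,\Phi(h)^{qi}=\chi_\Phi(\Phi(h))^q=0.$$
Let $\chi_0$ be the product of the polynomials $\chi_\Phi(t^{\deg\Phi})$. By Lemma \ref{lem:test}, $F(\chi_0(h))=0$ for each simple $F\in\cS$ with $0<\deg F\le d$. Loewy lengths are bounded in these degrees, so some power $\chi$ of $\chi_0$ satisfies $\chi(h)\equiv_d0$.

The polynomial $\chi$ is monic with invertible constant term, so $t$ is a unit in $A^{\rm inv}[t]/(\chi)$. As $p\ne2$, the scheme of square roots of this unit is \'etale over $A^{\rm inv}$, with non-empty geometric fibres. Its coordinate ring $L$ is thus faithfully flat, and $A\otimes_{A^{\rm inv}}L$ is the required extension.
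\end{proof}

\section{Lifting form-preserving maps}\label{sec:lift}

\subsection{Statement}
The following theorem says that the only obstructions to realizing a form come from small functors.

\begin{theorem}\label{thm:lift}
Let $A\ne0$, let $Y$ be admissible, and let $c$ be an odd symmetric form on $Y_A$, possibly degenerate. Suppose that $g_0:Y_A\to X_A$ satisfies $g_0^*\omega\equiv c$. Then, after extending $A$, there is $g\equiv g_0$ with $g^*\omega=c$.
\end{theorem}

Consider the graded Hopf algebras
$$O=O_X,\qquad S=\Sym(\Pi\Sym^2I),\qquad S_2=\Sym(\Pi I_1\otimes I_2).$$
The algebra $S(Y)$ represents odd symmetric forms on $Y$. Pullback of $\omega$ gives an algebra homomorphism $S\to O$. For $B\in\{O,S,S_2\}$ put $\overline B=B/B^\cS_+B$. By Section \ref{ssec:S},
\begin{equation}\label{eq:exp}
\overline O(I_1\oplus I_2)=\overline O(I_1)\otimes\overline O(I_2),\qquad
\overline S(I_1\oplus I_2)=\overline S(I_1)\otimes\overline S(I_2)\otimes\overline S_2(I_1,I_2).
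\end{equation}
We will show that $\overline O$ is free over $\overline S$ by testing against products of twists.

\subsection{Maps from twists}

\begin{lemma}\label{lem:hom}
Let $\Phi,\Phi'$ be twists.
\begin{enumerate}
\item If $\Phi\notin\cS$, then $\Phi(X)^*=\Hom(\Phi,O)\to\Hom(\Phi,\overline O)$ is injective.
\item $\Hom(\Phi\boxtimes\Phi',\overline S_2)=0$ unless $\Phi\notin\cS$ and $\Phi'\cong\Phi^\dagger$. In that case it is $\Pi\triv$, and $\overline S\to\overline O$ maps it to $\Phi(X)^*\otimes\Phi'(X)^*$ by the transpose of the perfect pairing induced by $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply $\Hom(\Phi,-)$ to the sequence in Lemma \ref{lem:graded}(2); for $B=S_2$ do this in the first variable. The sequence is exact, since exactness can be checked after evaluation at the objects $X^{\oplus m}$. By \eqref{eq:kunneth} we obtain
$$\Hom(\Phi,B/B^\cS)\cong\Hom(\Phi,\overline B).$$
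Part (1) follows, because $\Hom(\Phi,O^\cS)=0$.

By \eqref{eq:yoneda}, taking $\Hom(F,S_2)$ in the first variable gives $\Pi^{\deg F}F^\dagger$. Since $\cS$ is stable under $\dagger$, it follows that $S_2^\cS$ is also the largest subobject of $S_2$ lying in $\cC\boxtimes\cS\boxtimes\cP$. Hence $\Hom(\Phi\boxtimes\Phi',S_2/S_2^\cS)$ vanishes if $\Phi\in\cS$. By symmetry it vanishes if $\Phi'\in\cS$.

If neither twist lies in $\cS$, then the K\"unneth formula gives $\Ext^i(\Phi\boxtimes\Phi',S_2^\cS)=0$ for $i=0,1$. So
$$\Hom(\Phi\boxtimes\Phi',\overline S_2)=\Hom(\Phi\boxtimes\Phi',S_2)=\Pi\Hom(\Phi',\Phi^\dagger).$$
For $\Phi'=\Phi^\dagger$ the generator consists of the matrix coefficients of $\Phi$ applied to the universal pairing. This gives the last assertion.
\end{proof}

If $\Phi\cong\Phi^\dagger$, the line in (2) is stable under interchange of the two variables. So the resulting odd form on $\Phi(X)$ is symmetric or antisymmetric.

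\subsection{Freeness}

\begin{proposition}\label{prop:free}
We have $\Tor_s^{\overline S}(\overline O,\triv)=0$ for $s>0$.
\end{proposition}
\begin{proof}
Let $K$ be the bar complex, with $\overline S_+^{\otimes s}\otimes\overline O$ in cohomological degree $-s$. It is bounded in each polynomial degree. By Lemma \ref{lem:test}, applied to the socle of its lowest cohomology, it suffices to prove that
\begin{equation}\label{eq:goal}
\Ext^{<0}\Big(\bigotimes_{i\in J}\Phi_i,\,K\Big)=0
\end{equation}
for every finite family of twists.

\emph{Step 1: the algebras $\E(\overline O)$ and $\E(\overline S)$.} Put
$$N_i=\Ext^*(\Phi_i,\overline O),\qquad Q_{ij}=\Ext^*(\Phi_i\boxtimes\Phi_j,\overline S_2).$$
By adjunction and \eqref{eq:exp}, $\E(\overline O)_J=\bigotimes_{i\in J}N_i$.

Likewise, $\E(\overline S)_J$ consists of the extensions from the external product of the $\Phi_i$ to
$$\bigotimes_i\overline S(I_i)\otimes\bigotimes_{i<j}\overline S_2(I_i,I_j).$$
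By \eqref{eq:kunneth}, a component contributes only if each variable occurs in a single tensor factor. That factor cannot be $\overline S(I_i)$, which lives in even degrees. Each component of $\overline S_2$ has equal degrees in its two variables. Therefore
$$\E(\overline S)_J=\bigoplus_{\mu}\ \bigotimes_{ij\in\mu}Q_{ij},$$
where $\mu$ runs over the partitions of $J$ into pairs. The same formulas hold for subsets of $J$, and in both algebras the product is given by disjoint union.

\emph{Step 2: a Koszul complex.} Consider the spectral sequence
$$E_1^{-s,e}=\Ext^e\Big(\bigotimes_{i\in J}\Phi_i,\,K^{-s}\Big)\ \Longrightarrow\ \Ext^{e-s}\Big(\bigotimes_{i\in J}\Phi_i,\,K\Big).$$
By \eqref{eq:kunneth}, its first page is the bar complex of $\E(\overline O)$ over $\E(\overline S)$. By Step 1, $\E(\overline S)$ is the free twisted commutative algebra on the $Q_{ij}$. Its Koszul resolution is a sum of chain complexes of simplices, so it is exact in every characteristic. Thus $E_2^{-s,*}$ is the homology of the Koszul complex with terms
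\begin{equation}\label{eq:koszul}
\bigoplus_{|\mu|=s}\ \bigotimes_{ij\in\mu}Q_{ij}\otimes\bigotimes_{i\text{ unmatched in }\mu}N_i .
\end{equation}
Here $\mu$ runs over the sets of disjoint pairs in $J$, and the differential is induced by the maps $Q_{ij}\to N_i\otimes N_j$.

\emph{Step 3: its homology.} Put $N'_i=\Phi_i(X)^*$ if $\Phi_i\notin\cS$, and $N'_i=0$ otherwise. By Lemma \ref{lem:hom}, $N'_i\subset N_i$, and $Q^0_{ij}$ maps into $N'_i\otimes N'_j$.

Filter \eqref{eq:koszul} first by the number of factors $Q_{ij}^{>0}$, and then by the subobjects $N'_i$. The associated graded complex is a direct sum of complexes of the form
$$\bigotimes_{ij\in\nu}Q_{ij}^{>0}[1]\ \otimes\ \bigotimes_{i\in J''}N_i/N_i'\ \otimes\ K(J').$$
Here $J$ is the disjoint union of $J'$, $J''$ and the pairs in $\nu$, and $K(J')$ is the Koszul complex on $J'$ formed from the $Q^0_{ij}$ and the $N'_i$.

If $\Phi_i\in\cS$ for some $i\in J'$, then $K(J')=0$. Otherwise, by Lemma \ref{lem:hom}(2), $K(J')$ is a tensor product over the orbits $\{\Phi,\Phi^\dagger\}$. Each factor is dual to a complex of contractions for the large objects $\Phi(X)$, $\Phi^\dagger(X)$. By Proposition \ref{prop:contr}, $K(J')$ has homology only in degree $0$.

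So homology in degree $s$ arises only when $|\nu|=s$, and it then has $\Ext$-degree at least $s$. Hence $E_2^{-s,e}=0$ for $e<s$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Evaluate all functors at $Y$, and put $\widetilde S=S\otimes_{S^\cS}O^\cS$. By Lemma \ref{lem:graded}(2), both $\widetilde S$ and $O$ are flat over $O^\cS$. Their fibres at the augmentation are $\overline S$ and $\overline O$. Therefore
$$\Tor_1^{\widetilde S}(O,\triv)=\Tor_1^{\overline S}(\overline O,\triv)=0,$$
and $O$ is free over $\widetilde S$.

The form $c$ defines $S\to A$, and $g_0$ defines $O^\cS\to A$. These agree on $S^\cS$. Indeed, symmetrization embeds $S$ in $S_2(Y,Y)=O_{\Pi Y^*}(Y)$ and takes $S^\cS$ into $S_2^\cS(Y,Y)$, where $c$ and $g_0^*\omega$ agree by hypothesis.

So we have a homomorphism $\widetilde S\to A$. By freeness, $A$ injects into $A\otimes_{\widetilde S}O$. Over this extension, the tautological map $g$ has the required properties.
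\end{proof}

\section{The first universal property}\label{sec:uni1}

\subsection{Overview of the proof}
By Theorem \ref{thm:BVK} and Corollary \ref{cor:local}, Theorem \ref{thm:1} reduces to the following statement.

\begin{theorem}\label{thm:witt}
Let $(X,\omega)$ and $(Y,\omega')$ be periplectic objects such that $X$ and $Y$ are locally isomorphic. Then they are annihilated by the same objects of $\Ab(\PP)$.
\end{theorem}

We first write $X_A\cong Y_A\perp W$ in such a way that $Y_A$ absorbs four copies of $W$. We then use periodicity, whose period is odd, to remove a single copy. The use of absorption is modelled on Pe{\l}czy\'nski's decomposition method for Banach spaces.

\subsection{An absorbed complement}

\begin{proposition}\label{prop:absorb}
In the setting of Theorem \ref{thm:witt}, there are a non-zero algebra $A$ and a dualizable periplectic $A$-module $W$ such that
$$X_A\cong Y_A\perp W,\qquad Y_A\cong Y_A\perp W^{\perp4}.$$
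\end{proposition}
\begin{proof}
Being locally isomorphic, $X$ and $Y$ define the same categories $\cP$ and $\cS$. So Theorem \ref{thm:lift} applies with either of them as the target. Choose $A\ne0$ and identify $X_A$ and $Y_A$ with one module $E$. Then $\omega'=\omega(h\,\cdot\,,\cdot)$ for an automorphism $h$ of $E$ which is self-adjoint for $\omega$. We extend $A$ as needed without changing notation.

\emph{Step 1: an isometric embedding.} Polynomials in $h$ are self-adjoint. By Lemma \ref{lem:root} and compactness, there is a self-adjoint $r$ with $r^2\equiv h$. Then $r^*\omega\equiv\omega'$. Theorem \ref{thm:lift} gives $\iota\equiv r$ with $\iota^*\omega=\omega'$.

Since $\omega'$ is non-degenerate, $\iota$ is a split monomorphism and $X_A\cong Y_A\perp W$, where $W$ is the orthogonal complement of its image. The map $\iota^2:E\to E$ is a split monomorphism with cokernel $W\oplus W$. Moreover,
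$$j:=\iota^2-h\equiv0 .$$

\emph{Step 2: factoring $j$.} In this step adjoints are taken with respect to $\omega'$. Apply Theorem \ref{thm:lift} with target $Y$ and source $Y^{\oplus3}$, to the map $g_0=(1,0,0)$ and the form with Gram matrix
$$\begin{pmatrix}1&0&0\\0&0&j^\dagger\\0&j&0\end{pmatrix}.$$
We obtain $\iota_0,\alpha,\beta\in\End(E)$ with $\iota_0^\dagger\iota_0=1$, $\iota_0^\dagger\alpha=0$ and $\beta^\dagger\alpha=j$. Let $Z$ be the orthogonal complement of the image of $\iota_0$. Then $Y_A\cong Y_A\perp Z$, and $\alpha$ takes values in $Z$.

\emph{Step 3: comparing cokernels.} Consider the following maps $E\to E\oplus Z$:
$$(h,0),\qquad(h,\alpha),\qquad(h+\beta^\dagger\alpha,\alpha)=(\iota^2,\alpha),\qquad(\iota^2,0).$$
Both $h$ and $\iota^2$ have left inverses. So each map is obtained from the previous one by a unitriangular automorphism of $E\oplus Z$. Comparing the first and last cokernels gives an isomorphism of modules $Z\cong W\oplus W\oplus Z$.

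Apply $\hyp$ and use \eqref{eq:hyp}. We get an isometry $Z^{\perp2}\cong Z^{\perp2}\perp W^{\perp4}$. Hence
$$Y_A\cong Y_A\perp Z^{\perp2}\cong Y_A\perp Z^{\perp2}\perp W^{\perp4}\cong Y_A\perp W^{\perp4}.\qedhere$$
\end{proof}

\subsection{Cancelling the complement}

\begin{proof}[Proof of Theorem \ref{thm:witt}]
Fix $\Theta\in\Ab(\PP)$, and let $N_0,q$ be as in Corollary \ref{cor:period}. Choose an even $N\ge N_0$. Since $q$ is odd, $N^2\equiv0$ and $(N+q)^2\equiv1$ modulo $4$. Proposition \ref{prop:absorb} and \eqref{eq:hyp} give
$$Y_A\cong Y_A\perp W\otimes\gl_N,\qquad X_A\cong Y_A\perp W\otimes\gl_{N+q}.$$
By Corollary \ref{cor:period}, $\Theta(Y)_A=0$ if and only if $\The(X)_A=0$. Since $A\ne0$, this proves Theorem \ref{thm:witt}, and with it Theorem \ref{thm:1}.
\end{proof}

\section{The second universal property}\label{sec:uni2}

\subsection{Isometric embeddings}

\begin{proof}[Proof of Theorem \ref{thm:2}(1)]
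If $Y_A$ is a summand of $X_A$, then $F(Y)_A$ is a summand of $F(X)_A$. This gives one direction. Conversely, suppose that $\Ann(X)\subset\Ann(Y)$. Then $Y$ is admissible.

\emph{Step 1: a direct summand.} Let $a:X\to Y$ and $b:Y\to X$ be the tautological maps over $O_X(Y)\otimes O_Y(X)$. The composite $ab$ corresponds to the value at $Y$ of a map of functors
$$O_Y\to O_X\otimes O_Y(X).$$
This map is injective. It is enough to check this on $\Hom(F,-)$ for simple $F$, where by \eqref{eq:yoneda} it becomes
$$F(Y)^*\xrightarrow{\ coev\ }F(X)^*\otimes F(X)\otimes F(Y)^*\subset F(X)^*\otimes O_Y(X).$$
The latter is injective because $F(Y)\ne0$ implies $F(X)\ne0$.

The function $\delta_d$ on endomorphisms of $Y$ is not nilpotent, since $\delta_d(1)=1$. So $\delta_d(ab)$ is not nilpotent either, and we may invert it. By Lemma \ref{lem:root}, after multiplying $a$ by a polynomial in $ab$ we have $ab\equiv_d1$. By compactness we may assume $ab\equiv1$.

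Now apply Theorem \ref{thm:lift} to $(b,a^\dagger):Y^{\oplus2}\to X$, replacing the off-diagonal entries of its Gram matrix by $1$. We obtain maps $a,b$ with $ab=1$ over some $A\ne0$.

\emph{Step 2: an isometry.} Let $u$ be the tautological self-adjoint endomorphism of $Y$ over $A\otimes S(Y)$. Put $g=b+a^\dagger u$, so that
$$g^\dagger g=b^\dagger b+2u+u\,aa^\dagger u .$$
The substitution $u\mapsto g^\dagger g$ is an injective endomorphism of $A\otimes S(Y)$. Indeed, it is a translation composed with a map which multiplies the lowest homogeneous component of any element by a power of $2$.

Hence $\delta_d(g^\dagger g)$ is not nilpotent, and we may invert it. Replace $g$ by $g\,f'(g^\dagger g)$, with $f'$ as in Lemma \ref{lem:root}. Then $g^\dagger g\equiv_d1$. Compactness and Theorem \ref{thm:lift} now give $g$ with $g^\dagger g=1$.
\end{proof}

\subsection{Small objects}

\begin{proof}[Proof of Theorem \ref{thm:2}(2)]
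Locally isometric objects have the same annihilator. Conversely, let $\Ann(Y)=\Ann(X)$. By part (1), there are isometric embeddings $X_A\to Y_A\to X_A$ over some $A\neq 0$. Their composite has a left inverse, so it is invertible by Lemma \ref{lem:det}. Thus $Y_A\to X_A$ is surjective, and hence an isometry. We conclude by Corollary \ref{cor:local} and Theorem \ref{thm:BVK}.
\end{proof}

\begin{remark}
For objects without a form, a criterion of this kind for local isomorphism with a (super) vector space is due to Coulembier \cite{Co1}. Here $X$ may be any small periplectic object, for instance $\hyp(L)$ with $L$ in a higher Verlinde category.
\end{remark}

\subsection{An alternative construction for stable objects}

\begin{proof}[Proof of Theorem \ref{thm:2}(3)]
Put $\mathfrak a=\Ann(X)$. By \eqref{eq:sums} and induction, all $X^{\oplus m}$ with $m\geq 1$ have annihilator $\mathfrak a$, and the periplectic objects with annihilator $\mathfrak a$ are closed under $\perp$. For such an object $Y$ and $t\in\Z_p$, put
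$$t\cdot Y=\hyp(Y\otimes V_{t/2}).$$
By Corollary \ref{cor:period} and \eqref{eq:hyp}, a given $\Theta$ vanishes on $t\cdot Y$ if and only if it vanishes on $Y^{\perp n}$, for $n$ large, even and $p$-adically close to $t$. The same is true after adding a fixed orthogonal summand. Hence $\Ann(t\cdot Y)=\mathfrak a$. It also follows that, up to local isometry, $t\cdot Y$ is additive in $t$ and in $Y$, and that $s\cdot(t\cdot Y)=(st)\cdot Y$.

Fix $\Theta$, and take $q$ and $N\ge N_0$ as in Corollary \ref{cor:period}. By part (1), locally $Y\cong Y'\perp Y\otimes\gl_N$. Replace $N$ by $N+q$. We see that $\Theta$ vanishes on $Y$ if and only if it vanishes on $Y^{\perp n}$, where $n=1+2Nq+q^2$. This $n$ is even, with $n/2\ge N_0$ and $n\equiv1\bmod q$. So $Y$ is locally isometric to $1\cdot Y=\hyp(Y\otimes V_{1/2})$.

Similarly, locally $Y\cong Y''\perp\hyp(X\otimes k^N)$. Adding a large multiple of $q$ to $N$ shows that $Y$ is locally isometric to $Y\perp0\cdot X$. Thus $0\cdot X$ is a neutral element. The same argument applies to $0\cdot Y$, so the two agree, and $(-1)\cdot Y$ is an inverse of $Y$. All the module axioms follow.
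\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
By Corollary \ref{cor:period}, $\Ann\hyp(V_t)=\bigcap_N\Ann(k^{N|N})$ for every $t$. In particular $\hyp(V_t)$ is large. The morphism spaces of $\PP$ are spanned by perfect matchings, so the functor defined by $\hyp(V_t)$ is faithful by Lemma \ref{lem:match}.

Let $\mathrm{Fr}_+$ be the image of $\Gamma^p\to\Sym^p$. This functor is additive. It kills $\Pi V_t^*$ and takes $V_t$ to its Frobenius twist. Hence
$$\dim\textstyle\bigwedge^i\mathrm{Fr}_+\hyp(V_t)=\binom ti\bmod p .$$
These numbers are invariant under local isomorphism, and by Lucas' theorem they determine $t$. An abelian envelope would force all faithful SM functors from $\PP$ to tensor categories to have the same kernel in $\Ab(\PP)$. By Corollary \ref{cor:local}, there is none.
\end{proof}

\end{document}
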